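\documentclass[12pt,twoside]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\Fol}{\operatorname{Fol}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\makeatletter
\renewcommand\@biblabel[1]{#1.}
\makeatother

\begin{document}
\title[Gagliardo-Nirenberg and Buser inequalities]{Gagliardo-Nirenberg and Buser inequalities on amenable groups and covering manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract} We prove a Buser type inequality between the $L_1$ and $L_p$ F\o lner functions, $p\geq 2$, of every finitely generated amenable group. It improves the classical bound when the F\o lner function is $\exp(o(r^{p}))$, and the exponent $p$ is the exact threshold when $p$ is an integer. We also obtain heat kernel lower bounds, a Liouville theorem, and Gagliardo-Nirenberg inequalities on all amenable coverings of compact manifolds.
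\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Ledoux \cite{ledoux2} showed that the Gagliardo-Nirenberg inequality
\begin{equation}\label{GN}
\|f\|_{l}\leq C\|\nabla f\|_{1}^{\frac1l}\Bigl(\sup_{t>0}t^{\frac{1}{2(l-1)}}\|P_tf\|_\infty\Bigr)^{1-\frac1l},\qquad 1<l<\infty,
\end{equation}
which goes back to Cohen-Meyer-Oru \cite{CMO} and Cohen-DeVore-Petrushev-Xu \cite{CDPX}, follows from the pseudo-Poincar\'e inequality for the heat semigroup
\begin{equation*}\tag{$P'_1$}
\|f-P_tf\|_1\leq C\sqrt t\,\|\nabla f\|_1 .
\end{equation*}
The same estimate is behind his proof \cite{ledoux1} of Buser's inequality \cite{buser}: a set with isoperimetric ratio $\varepsilon$ produces a function with Rayleigh quotient $C\varepsilon^2$, and not merely $C\varepsilon$. Badr \cite{badr} proved $(P'_1)$ and (\ref{GN}) under doubling, Poincar\'e and gradient hypotheses. For a Galois covering of a compact manifold, these hypotheses require the deck group to have polynomial growth.

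In this paper we ask what remains true for an arbitrary amenable group. Let $G$ be an infinite finitely generated amenable group. Let $X$ be either a Cayley graph of $G$, or a connected Galois covering of a closed Riemannian manifold with deck group $G$. A \emph{test function} on $X$ is a Lipschitz function with compact support. The Sobolev inequalities of $X$ at infinity are described by the F\o lner functions
$$
\Fol_p(r)=\min\bigl\{|\supp f|\,;\ f:G\to\mathbb R,\ f\neq0,\ \|\nabla f\|_p\leq r^{-1}\|f\|_p\bigr\},\qquad r\geq1 .
$$
The function $\Fol=\Fol_1$ encodes isoperimetry, and $\Fol_2$ governs the decay of the heat kernel. We write
$$
F_p=\log\Fol_p,\qquad F=F_1,\qquad \kappa_p=\limsup_{r\to\infty}\frac{\log F_p(r)}{\log r}.
$$
Cheeger's inequalities (see \cite{SCZ}, section 2.2) read
\begin{equation}\label{cheeger}
\Fol(c_pr)\leq\Fol_p(r)\leq\Fol(r^p),\qquad\text{hence}\qquad\kappa_1\leq\kappa_p\leq p\kappa_1 .
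\end{equation}
It has been conjectured that the lower bound is always sharp (see the introduction of \cite{CD}). This has been verified on many classes of groups by constructing test functions from their algebraic structure \cite{CGP}, \cite{tessera}, \cite{BZ}, \cite{CD}. To our knowledge, the upper bound in (\ref{cheeger}) has not been improved in terms of $\Fol$ alone, even when $\Fol(r)\leq e^{Cr}$.

Our main tool is the following approximation theorem. It needs no assumption on $G$ besides amenability.
\begin{thm}\label{A} Let $2\leq p<\infty$. There is $C>0$ with the following property. Let $r\geq1$ and $R=rF(r)^{1-\frac1p}$. For every test function $f:X\to[0,1]$ there is a test function $u:X\to[0,1]$ such that
\begin{equation}\label{eA}
\|f-u\|_1\leq CR\|\nabla f\|_1,\qquad \|\nabla u\|_p\leq\frac Cr\bigl(R\|\nabla f\|_1\bigr)^{\frac1p}.
\end{equation}
\end{thm}
From it we deduce a Buser type inequality.
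\begin{thm}\label{B} Let $2\leq p<\infty$. There is $C>0$ such that for every $r\geq1$
$$
\Fol_p(r)\leq2\Fol\Bigl(Cr\bigl(\log\Fol(Cr)\bigr)^{1-\frac1p}\Bigr).
$$
In particular
\begin{equation}\label{exp}
\kappa_p\leq\kappa_1+\Bigl(1-\frac1p\Bigr)\kappa_1^2 .
\end{equation}
\end{thm}
Thus, if $\kappa_1$ is finite, the exponents $\kappa_p$ remain bounded as $p\to\infty$, whereas (\ref{cheeger}) allows linear growth. The bound (\ref{exp}) is better than (\ref{cheeger}) exactly when $0<\kappa_1<p$. This threshold is the true one:
\begin{thm}\label{T} Let $p\geq2$ be an integer and $0<\kappa<\infty$. There is a finitely generated amenable group with $\kappa_1=\kappa$ and $\kappa_p=p\kappa$ if and only if $\kappa\geq p$.
\end{thm}
For $\kappa=p$ these groups give equality in (\ref{exp}). Hence the power $1-\frac1p$ in Theorem \ref{B} cannot be lowered, let alone replaced by $0$ as the conjecture above would have it.

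The case $p=2$ has consequences for diffusion.
\begin{cor}\label{L} Assume that $\Fol(r)\leq\exp(Cr^\kappa)$ and put $\sigma=\kappa+\kappa^2/2$. Then the heat kernel of $X$ satisfies
\begin{equation}\label{heat}
\sup_{x\in X}p_t(x,x)\geq\exp\bigl(-Ct^{\frac{\sigma}{2+\sigma}}\bigr),\qquad t\geq1 .
\end{equation}
If $\kappa<\sqrt5-1$, then for every symmetric generating probability measure $\nu$ on $G$ with finite second moment, all bounded $\nu$-harmonic functions are constant.
\end{cor}
Groups of exponential growth have $\kappa\geq1$ \cite{CSC1}. For them (\ref{cheeger}) only gives the exponent $\frac{\kappa}{1+\kappa}\geq\frac12$ in (\ref{heat}), which is out of reach of the Liouville criterion of Saloff-Coste and Zheng \cite{SCZ}. For $\kappa=1$ we obtain $\frac37$.

We now return to (\ref{GN}). Put $F(r)=F(1)$ for $r<1$.
\begin{thm}\label{P} For every test function $f$ on $X$ and every $t>0$,
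$$
\|f-P_tf\|_1\leq C\sqrt{tF(\sqrt t)}\;\|\nabla f\|_1 .
$$
\end{thm}
\begin{cor}\label{G} Let $\omega$ be an increasing homeomorphism of $(0,\infty)$ with $\omega(t)^2\geq c\,tF(\sqrt t)$, and let $1<l<\infty$. Then every test function $f$ on $X$ satisfies
$$
\|f\|_{l}\leq C\|\nabla f\|_{1}^{\frac1l}\Bigl(\sup_{t>0}\omega(t)^{\frac{1}{l-1}}\|P_tf\|_\infty\Bigr)^{1-\frac1l}.
$$
\end{cor}
Theorem \ref{P} improves the trivial bound $Ct\|\nabla f\|_1$ for large $t$ when $F(r)=o(r^2)$. On the wreath product $\Z\wr\Z$ it gives the rate $t^{3/4}\sqrt{\log t}$, and the exponent $\frac34$ is optimal (Proposition \ref{ZZ}).

Let us situate the method. Averaging over a F\o lner set is efficient when its diameter is of order $r$; this idea is used by Cornulier-Tessera-Valette \cite{CTV}. Since we have no such control, we run a reflected random walk inside the F\o lner set and then average over all its translates. Three known tools estimate the result: the Carne-Varopoulos bound \cite{carne}, the spectral inequality behind Ball's Markov cotype \cite{ball}, and the entropy estimate of \cite{EK}, \cite{BDKY}. The groups of Theorem \ref{T} are diagonal products, as in Brieussel-Zheng \cite{BZ}. Their factors come from the affine unipotent groups studied by Ershov and Jaikin-Zapirain \cite{EJ} and by Kaufman-Oppenheim \cite{KO}.

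We do not determine the largest possible value of $\kappa_p$ when $\kappa_1<p$. In particular we do not know whether $\kappa_1=1$ forces $\kappa_2=1$. Nor do we claim that $\sqrt5-1$ is optimal in Corollary \ref{L}. By the example of Kotowski-Vir\'ag \cite{KoV}, it cannot be replaced by a number larger than $2$.

Section 2 fixes the notation. In section 3 we deduce Theorems \ref{B} and \ref{P} and their corollaries from Theorem \ref{A}, which is proved in section 4. Section 5 contains an isoperimetric inequality on finite matrix groups. We use it in section 6 to prove Theorem \ref{T}.

\section{Preliminaries}
The letters $C,c$ denote positive constants which may vary from line to line. They may depend on $X$ and on the exponents, but never on the functions or on the scales.

\subsection{Cayley graphs}
Let $S$ be a finite symmetric generating set of $G$ not containing the identity, and let $|g|$ be the word length. We use the counting measure and put
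$$
\|\nabla f\|_p^p=\sum_{s\in S}\|f(\cdot\,s)-f\|_p^p,\qquad\Delta f=\sum_{s\in S}(f(\cdot\,s)-f),\qquad P_t=e^{t\Delta}.
$$
The triangle inequality gives
\begin{equation}\label{tr}
\|f(\cdot\,g)-f\|_1\leq|g|\,\|\nabla f\|_1 .
\end{equation}
By the co-area formula, the minimum defining $\Fol(r)$ is attained by an indicator function. Note that $F\geq\log2$. For a finite set $E$ we write $|\partial E|=\|\nabla1_E\|_1$.

\subsection{Covering manifolds}
Let $X=M$ be a covering as above. Fix $\eta\in C_0^\infty(M)$, $\eta\geq0$, whose translates $\eta_g(x)=\eta(g^{-1}x)$ have sum $1$. For $f$ on $M$ and $v$ on $G$ put
$$
f^\flat(g)=\frac{\int f\eta_g}{\int\eta},\qquad v^\sharp=\sum_{g\in G}v(g)\eta_g .
$$
Both operations preserve test functions with values in $[0,1]$. The following estimates are standard (see \cite{CSC2}). They follow from the Poincar\'e inequality on a fixed smooth bounded domain and the bounded overlap of its translates:
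\begin{equation}\label{disc}
\|\nabla f^\flat\|_1+\|f-(f^\flat)^\sharp\|_1\leq C\|\nabla f\|_1,\quad\|v^\sharp\|_p\leq C\|v\|_p,\quad\|\nabla v^\sharp\|_p\leq C\|\nabla v\|_p .
\end{equation}
Moreover $\|v^\sharp\|_p\geq c\|v\|_p$ if $v\geq0$. For a smooth bounded open set $E$, we write $|\partial E|$ for the area of its boundary.

\subsection{Markov chains}
Let $Q$ be a symmetric Markov kernel on a finite set, and $d$ the distance in the graph $\{Q>0\}$. The Carne-Varopoulos bound \cite{carne} states that
\begin{equation}\label{CV}
Q^t(a,b)\leq2\exp\bigl(-d(a,b)^2/2t\bigr),\qquad t=1,2,\dots
\end{equation}
We also use Pinsker's inequality $\sum_b\pi(b)\log\frac{\pi(b)}{\pi'(b)}\geq\frac12\|\pi-\pi'\|_1^2$ for probability vectors $\pi,\pi'$.

\section{Buser's and Gagliardo-Nirenberg inequalities}
\subsection{Buser's inequality}
\begin{proof}[Proof of Theorem \ref{B}] Let $C_0\geq1$ be the constant of Theorem \ref{A} on the Cayley graph. Put $\rho=8C_0r$ and $R=\rho F(\rho)^{1-1/p}$. Choose $E\subset G$ with $|E|=\Fol(8C_0R)$ and $|\partial E|\leq|E|/(8C_0R)$. Theorem \ref{A} at scale $\rho$ gives $u$ with
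$$
\|1_E-u\|_1\leq|E|/8,\qquad\|\nabla u\|_p\leq|E|^{\frac1p}/(8r).
$$
By the first inequality, $u>\frac12$ at no more than $|E|/4$ points outside $E$, and $u\geq\frac34$ on at least half of $E$. So $v=(u-\frac12)_+$ satisfies $|\supp v|\leq2|E|$ and
$$
\|v\|_p\geq|E|^{\frac1p}/8\geq r\|\nabla u\|_p\geq r\|\nabla v\|_p .
$$
Hence $\Fol_p(r)\leq2\Fol(8C_0R)$. Inequality (\ref{exp}) follows by taking logarithms twice.
\end{proof}

\begin{proof}[Proof of Corollary \ref{L}] Theorem \ref{B} gives $F_2(r)\leq Cr^\sigma$. Using $v\mapsto|v|^\sharp$ in the manifold case, we find a test function $f$ on $X$ with $\|f\|_2=1$, $\|\nabla f\|_2\leq C/r$ and $\|f\|_1^2\leq e^{Cr^\sigma}$. By Jensen's inequality for the spectral measure of $f$,
$$
e^{-Ct/r^2}\leq\langle P_tf,f\rangle\leq\|f\|_1^2\sup_xp_t(x,x).
$$
The choice $r=t^{1/(2+\sigma)}$ gives (\ref{heat}). The same argument shows that the simple random walk on $G$ returns to its starting point at time $2n$ with probability at least $\exp(-Cn^\gamma)$, where $\gamma=\frac\sigma{2+\sigma}$.

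If $\kappa<\sqrt5-1$, then $\gamma<\frac12$. By \cite{SCZ}, Theorem 1.8, such a lower bound with $\gamma<\frac12$ implies that the entropy of $\nu^{*n}$ is at most $n^{\gamma/(1-\gamma)+o(1)}$ for every symmetric $\nu$ with finite second moment. The entropy is therefore sublinear, which is equivalent to the Liouville property \cite{KV}.
\end{proof}

\subsection{Pseudo-Poincar\'e and Gagliardo-Nirenberg inequalities}
\begin{proof}[Proof of Theorem \ref{P}] For $t\leq1$ the inequality is obvious on a graph. It holds on $M$ because the Ricci curvature is bounded below \cite{ledoux1}.

Let $t\geq1$, $r=\sqrt t$ and $R=r\sqrt{F(r)}$. Let $E$ be a finite subset of $G$, or a smooth bounded open subset of $M$. Apply Theorem \ref{A} with $p=2$ to $1_E$, or on $M$ to $(1-d(\cdot,E)/\varepsilon)_+$ with $\varepsilon$ small. We get $u$ such that
$$
\|1_E-u\|_2^2\leq\|1_E-u\|_1\leq CR|\partial E|,\qquad t\|\nabla u\|_2^2\leq CR|\partial E| .
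$$
The operator $I-P_t$ is non-negative, and is bounded above both by $I$ and by $-t\Delta$. Since $P_t$ is sub-Markovian,
$$
\|1_E-P_t1_E\|_1\leq2\langle(I-P_t)1_E,1_E\rangle\leq4\|1_E-u\|_2^2+4t\|\nabla u\|_2^2\leq CR|\partial E| .
$$
We integrate over the level sets of $f_+$ and $f_-$ and use the co-area formula. On $M$ this is done for $f\in C_0^\infty$, and the general case follows by density.
\end{proof}

\begin{proof}[Proof of Corollary \ref{G}] We follow the truncation argument of \cite{ledoux2}. Let $\mu$ be the measure on $X$, and normalize the supremum to be $1$. For $\lambda>0$ choose $t$ with $\omega(t)=\lambda^{1-l}$, so that $\|P_tf\|_\infty\leq\lambda$. For $K\geq5$ put
$$
f_\lambda=\operatorname{sign}(f)\min\bigl((|f|-\lambda)_+,(K-1)\lambda\bigr).
$$
Then $|f-f_\lambda|\leq\lambda+|f|1_{\{|f|>K\lambda\}}$. On the set $\{|f|\geq5\lambda\}$ we therefore have
$$
4\lambda\leq|f_\lambda|\leq|f_\lambda-P_tf_\lambda|+2\lambda+P_t\bigl(|f|1_{\{|f|>K\lambda\}}\bigr).
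$$
Theorem \ref{P} yields
$$
2\lambda\,\mu(\{|f|\geq5\lambda\})\leq C\lambda^{1-l}\|\nabla f_\lambda\|_1+\int_{\{|f|>K\lambda\}}|f|\,d\mu .
$$
By the co-area formula, $\int_0^\infty\|\nabla f_\lambda\|_1\frac{d\lambda}\lambda=\|\nabla f\|_1\log K$. Integrating against $l\lambda^{l-2}d\lambda$, we get
$$
2\cdot5^{-l}\|f\|_l^l\leq Cl\log K\,\|\nabla f\|_1+\frac l{l-1}K^{1-l}\|f\|_l^l .
$$
For $K$ large the last term is absorbed by the left-hand side.
\end{proof}

\subsection{An example}
The group $\Z\wr\Z$ satisfies $F(r)\leq Cr\log(2r)$: confine the cursor, the support of the lamps and their values to an interval of length $Cr$.
\begin{prop}\label{ZZ} Equip $\Z\wr\Z$ with its standard generators. If $\|f-P_tf\|_1\leq\omega(t)\|\nabla f\|_1$ for all test functions $f$, then $\omega(t)\geq ct^{3/4}$ for large $t$.
\end{prop}
\begin{proof} The group acts on the right on $Y=\Z/k^2\Z\times\Z/2k\Z$. The shift sends $(i,j)$ to $(i+1,j)$. The lamp generator sends $(0,j)$ to $(0,j+1)$ and fixes the other points.

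The inequality passes to this Schreier graph. Indeed, given $w$ on $Y$, apply it to $g\mapsto w(yg)1_\Phi(g)$, sum over $y\in Y$, divide by $|\Phi|$ and let $\Phi$ run through a F\o lner sequence.

The spectral gap of $Y$ is at least $ck^{-4}$, because every $\varphi$ with $\varphi(0,0)=0$ satisfies
$$
\|\varphi\|_2^2\leq2\sum_{i,j}|\varphi(i,j)-\varphi(0,j)|^2+2k^2\sum_j|\varphi(0,j)|^2\leq Ck^4\|\nabla\varphi\|_2^2 .
$$
Take $w=1_{\{0\leq j<k\}}$. Then $\|\nabla w\|_1=4$, while $\|w-P_tw\|_1\geq|Y|/4=k^3/2$ as soon as $t\geq Ck^4$.
\end{proof}

\section{Proof of Theorem \ref{A}}
By (\ref{disc}), and since $R\geq\log2$, it suffices to treat the Cayley graph. Write $F=F(r)$ and fix $A\subset G$ with $\log|A|=F$ and $|\partial A|\leq|A|/r$. For $s\in S$ let $A_s=\{a\in A;\ as\in A\}$. Then
\begin{equation}\label{bd}
|A\setminus A_s|=|A\setminus A_ss|\leq|A|/r .
\end{equation}
Let $Q$ be the lazy reflected walk on $A$: we set $Q(a,as)=\frac1{2|S|}$ for $s\in S$ and $a\in A_s$, and put the remaining mass on the diagonal. The kernel $Q$ is symmetric and $Q(a,a)\geq\frac12$, so its spectrum lies in $[0,1]$. Put
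$$
T=\bigl\lceil r^2F^{1-\frac2p}\bigr\rceil,\qquad\text{so that}\qquad\sqrt{TF}\leq CR .
$$
\begin{lem}\label{walk} There is an integer $t\in[T,2T)$ such that for all $a\in A$, $s\in S$ and $\varphi:A\to\mathbb R$,
\begin{gather}
\sum_{b\in A}Q^t(a,b)\,|a^{-1}b|\leq CR,\label{w1}\\
\frac1{|A|}\sum_{a\in A_s}\|Q^t(as,\cdot)-Q^t(a,\cdot)\|_1\leq C\sqrt{F/T},\label{w2}\\
\sum_{a\in A_s}|Q^t\varphi(as)-Q^t\varphi(a)|^2\leq\frac CT\sum_{a,b\in A}Q^t(a,b)|\varphi(a)-\varphi(b)|^2.\label{w3}
\end{gather}
\end{lem}
\begin{proof} The distance in the graph of $Q$ dominates the word distance. By (\ref{CV}), the left-hand side of (\ref{w1}) is at most
$$
\int_0^\infty\min\bigl(1,2|A|e^{-x^2/2t}\bigr)dx\leq C\sqrt{tF}.
$$
So (\ref{w1}) holds for every $t<2T$.

Since $t(1-\lambda)\lambda^{2t}\leq1-\lambda^t$ on $[0,1]$, the left-hand side of (\ref{w3}) is at most
$$
4|S|\,\langle(I-Q)Q^t\varphi,Q^t\varphi\rangle\leq\frac{4|S|}t\langle(I-Q^t)\varphi,\varphi\rangle=\frac{2|S|}t\sum_{a,b}Q^t(a,b)|\varphi(a)-\varphi(b)|^2 .
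$$
So (\ref{w3}) holds for every $t\geq T$.

Finally, the mean entropy $H(t)=-\frac1{|A|}\sum_{a,b}Q^t(a,b)\log Q^t(a,b)$ takes its values in $[0,F]$. Hence $H(t+1)-H(t)\leq F/T$ for some $t\in[T,2T)$. As $Q$ is doubly stochastic, Pinsker's inequality gives
\begin{align*}
H(t+1)-H(t)&=\frac1{|A|}\sum_{a,a'}Q(a,a')\sum_bQ^t(a',b)\log\frac{Q^t(a',b)}{Q^{t+1}(a,b)}\\
&\geq\frac1{2|A|}\sum_{a,a'}Q(a,a')\,\|Q^t(a',\cdot)-Q^{t+1}(a,\cdot)\|_1^2 .
\end{align*}
Keep only the terms $a'=a$ and $a'=as$. The triangle and Cauchy-Schwarz inequalities then give (\ref{w2}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}] With $t$ as in Lemma \ref{walk}, define
$$
u(x)=\frac1{|A|}\sum_{a,b\in A}Q^t(a,b)\,f(xa^{-1}b).
$$
This is a test function with values in $[0,1]$. The first inequality in (\ref{eA}) follows from (\ref{tr}) and (\ref{w1}).

Fix $s\in S$. In the sum defining $u(xs)$, write the first index as $as$ with $a\in A_s$ whenever possible. Since $xs(as)^{-1}b=xa^{-1}b$, we get $u(xs)-u(x)=I(x)+J(x)$, where
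\begin{align*}
I(x)&=\frac1{|A|}\sum_{a\in A_s}\sum_b\bigl(Q^t(as,b)-Q^t(a,b)\bigr)f(xa^{-1}b),\\
J(x)&=\frac1{|A|}\sum_{a\in A\setminus A_ss}\sum_bQ^t(a,b)\bigl(f(xsa^{-1}b)-f(x)\bigr)\\
&\qquad-\frac1{|A|}\sum_{a\in A\setminus A_s}\sum_bQ^t(a,b)\bigl(f(xa^{-1}b)-f(x)\bigr).
\end{align*}
The terms $f(x)$ inserted in $J$ cancel because of the equality in (\ref{bd}).

In $J$, each sum over $b$ is a function of $x$ bounded by $1$. Its $L_1$ norm is at most $CR\|\nabla f\|_1$, by (\ref{tr}) and (\ref{w1}). There are at most $2|A|/r$ such sums, so
\begin{equation}\label{J}
\|J\|_p\leq\frac Cr\bigl(R\|\nabla f\|_1\bigr)^{\frac1p}.
\end{equation}

We turn to $I$. By (\ref{w2}), $\|I\|_\infty\leq C\sqrt{F/T}$. For $y\in G$ let $\varphi_y(b)=f(yb)$, $b\in A$. Apply the Cauchy-Schwarz inequality in $a$, the change of variable $y=xa^{-1}$, and (\ref{w3}):
\begin{align*}
\|I\|_2^2&\leq\frac1{|A|}\sum_{y\in G}\sum_{a\in A_s}|Q^t\varphi_y(as)-Q^t\varphi_y(a)|^2\\
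&\leq\frac C{T|A|}\sum_{a,b}Q^t(a,b)\sum_{y\in G}|f(ya)-f(yb)|^2\leq\frac{CR}T\|\nabla f\|_1 .
\end{align*}
In the last step we used $0\leq f\leq1$ to drop the square, and then (\ref{tr}) and (\ref{w1}). By H\"older's inequality and the choice of $T$,
$$
\|I\|_p\leq\|I\|_\infty^{1-\frac2p}\|I\|_2^{\frac2p}\leq CF^{\frac12-\frac1p}T^{-\frac12}\bigl(R\|\nabla f\|_1\bigr)^{\frac1p}\leq\frac Cr\bigl(R\|\nabla f\|_1\bigr)^{\frac1p}.
$$
Together with (\ref{J}), this proves the second inequality in (\ref{eA}).
\end{proof}

\section{An isoperimetric inequality for periodic triangular matrices}
For Theorem \ref{T} we need finite groups with many generators, in which small sets have a large vertex boundary although every proper subset of the generators spans a small subgroup.

Fix a prime $q\geq18^3$. Let $n\geq4$ be even, and let $V$ be the $\mathbb F_q$-vector space with basis $(e_k)_{k\in\Z}$. Operators act on the right. For $i\in\Z/n\Z$ put $e_k\xi_i=e_{k+1}$ if $k\equiv i\pmod n$, and $e_k\xi_i=0$ otherwise. Then
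\begin{equation}\label{prod}
\xi_i\xi_j=0\qquad\text{unless }j=i+1 .
\end{equation}
The identity and the monomials $\xi_i\xi_{i+1}\cdots\xi_{i+k-1}$ of degree $k\geq1$ form a basis of the algebra generated by the $\xi_i$. Let $x_i=1+\xi_i$, so that $x_i^a=1+a\xi_i$ for $a\in\mathbb F_q$. Let $\Gamma_n$ be the group generated by the $x_i$, and $K_{n,m}$ its image modulo the monomials of degree larger than $m$. Then $|K_{n,m}|\leq q^{nm}$, and $x_i\mapsto x_{i+1}$ defines an automorphism of $K_{n,m}$. For $A\subset K_{n,m}$ put
$$
A^\circ=\{g\in A;\ gx_i^a\in A\text{ for all }i\text{ and }a\}.
$$
\begin{prop}\label{iso} Let $m\geq7$. If $A\subset K_{n,m}$ and $|A|<q^{nm/4}$, then $|A^\circ|\leq(1-\frac1q)|A|$.
\end{prop}
The proof uses a height function which evolves like that of an asymmetric exclusion process. We exponentiate it, as in G\"artner's transform \cite{gartner}.
\begin{lem}\label{height} There are functions $h_j:\Gamma_n\to\frac12\Z$, $j\in\Z/n\Z$, with the following properties.
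\begin{itemize}
\item[1.] $h_j(1)=0$ for $j$ even, $h_j(1)=-\frac12$ for $j$ odd, and $|h_{j+1}-h_j|=\frac12$.
\item[2.] $h_j(gx_i^a)=h_j(g)$ if $i\neq j$.
\item[3.] Given $g$ and $j$, we have $h_j(gx_j^a)=\max(h_{j-1}(g),h_{j+1}(g))-\frac12$ for all $a\in\mathbb F_q$ with at most one exception. If $a$ is exceptional, then $h_{j-1}(g)=h_{j+1}(g)=h_j(gx_j^a)-\frac12$.
\end{itemize}
Consequently
\begin{equation}\label{mean}
\frac1q\sum_{a\in\mathbb F_q}q^{h_j(gx_j^a)}\leq q^{-\frac12}\bigl(q^{h_{j-1}(g)}+q^{h_{j+1}(g)}\bigr).
\end{equation}
\end{lem}
\begin{proof} Let $V_j$ be the span of the $e_k$ with $k\leq j$, and $W$ the span of the $e_k$ with $k$ even. For $g\in\Gamma_n$ there is $d$ such that $V_{j-d}\subset V_jg^{-1}\subset V_{j+d}$. So
$$
h_j(g)=\dim\frac{W\cap V_jg^{-1}}{W\cap V_{-2k}}-k-\frac j2
$$
is well defined and independent of $k$ for $k$ large. It is $n$-periodic in $j$, since the shift by $n$ commutes with $g$ and preserves $W$. Item 1 is immediate. Item 2 holds because $x_i$ preserves $V_j$ when $j\not\equiv i$.

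Let $\Pi$ be the image of $Wg\cap V_{j+1}$ in the plane $V_{j+1}/V_{j-1}$. The subspace $V_jx_j^{-a}$ corresponds in this plane to the line $D_a$ spanned by $e_j-ae_{j+1}$. These $q$ lines are distinct, and
$$
h_j(gx_j^a)=h_{j-1}(g)-\tfrac12+\dim(\Pi\cap D_a),\qquad h_{j+1}(g)=h_{j-1}(g)-1+\dim\Pi .
$$
Item 3 follows by considering $\dim\Pi=0,1,2$, the exception being $\Pi=D_a$. Inequality (\ref{mean}) is a direct consequence of item 3.
\end{proof}

\begin{proof}[Proof of Proposition \ref{iso}] Assume that $|A^\circ|>(1-\frac1q)|A|$. In this proof, logarithms and entropies are in base $q$.

For an integer $t$ let $U_t$ be the subgroup generated by the $x_j$ with $j\equiv t\pmod2$. By (\ref{prod}) it is abelian and consists of the elements $1+\sum_{j\equiv t}a_j\xi_j$. Let $Y_0$ be uniform in $A$. For $1\leq t\leq m$, conditionally on the past, let $Y_t$ be uniform in $A\cap Y_{t-1}U_t$. Each $Y_t$ is then uniform in $A$. Write
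$$
Y_t=Y_{t-1}\prod_{j\equiv t}x_j^{a_{t,j}},
$$
and define $g_t\in\Gamma_n$ by the same recursion, with $g_0=1$. The family $\mathbf a=(a_{t,j})$ has $N=nm/2$ entries. The element $g_m$ has degree at most $m$, so it is determined by $Y_0^{-1}Y_m$. We proceed in three steps.

\emph{1. The entropy of $\mathbf a$ is large.} Condition on the past before time $t$ and on all the $a_{t,i}$ with $i\neq j$. This determines the coset $Y_t\langle x_j\rangle$. If the coset is contained in $A$, then $a_{t,j}$ is conditionally uniform in $\mathbb F_q$. This is the case when $Y_t\in A^\circ$. Since conditioning reduces entropy, the chain rule gives
\begin{equation}\label{low}
H(\mathbf a\,|\,Y_0)\geq(1-\tfrac1q)N .
\end{equation}

\emph{2. Most moves lower the height.} Put $Z_t=\frac2n\sum_{j\equiv t}q^{h_j(g_t)}$, so that $Z_0=1$. The conditioning of step 1, item 2 of Lemma \ref{height} and (\ref{mean}) give
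$$
\E\bigl[Z_t1_{\{Y_t\in A^\circ\}}\,\big|\,Y_0,\dots,Y_{t-1}\bigr]\leq2q^{-\frac12}Z_{t-1}.
$$
By items 1 and 2, we always have $Z_t\leq q^{1/2}Z_{t-1}$. As $Y_t\notin A^\circ$ has probability at most $1/q$, we get $\E[Z_t/Z_{t-1}]\leq3q^{-1/2}$. By Jensen's inequality, $\E\log Z_t\leq-t(\frac12-\log3)$.

Let $D$ be the set of pairs $(t,j)$ with $h_j(g_t)<h_j(g_{t-1})$. Every such decrease is equal to $1$. By concavity of the logarithm,
$$
|D|\geq\sum_jh_j(1)-\sum_jh_j(g_m)\geq-\frac n4-\frac n2\bigl(\log Z_m+\log Z_{m-1}\bigr).
$$
Therefore
\begin{equation}\label{down}
\E|D|\geq(1-2\log3)N-n/2 .
\end{equation}

\emph{3. The moves in $D$ can be recovered.} If $(t,j)\in D$, then $h_j(g_tx_j^{-a_{t,j}})=h_j(g_{t-1})>h_j(g_t)$. So $-a_{t,j}$ is the unique exceptional value attached to $g_t$ and $j$. Going backwards from $t=m$, we see that $\mathbf a$ is determined by $Y_0$, $Y_m$, $D$ and the entries of $\mathbf a$ outside $D$. With (\ref{down}) this gives
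$$
H(\mathbf a\,|\,Y_0)\leq\log|A|+N\log2+\E(N-|D|)\leq\log|A|+N\log18+n/2 .
$$
Comparing with (\ref{low}), we obtain $\log|A|\geq N(1-\frac1q-\frac13-\frac1m)\geq N/2=nm/4$.
\end{proof}

\begin{cor}\label{haj} Let $m\geq7$ and $1\leq p<\infty$. Let $u,w$ be non-negative functions on $K_{n,m}$ such that $nq\,|\supp u|<q^{nm/4}$ and
$$
|u(g)-u(gx_i^a)|\leq w(g)+w(gx_i^a)\qquad\text{for all }g,i,a .
$$
Then $\|u\|_p\leq C\|w\|_p$, where $C$ only depends on $p$ and $q$.
\end{cor}
\begin{proof} For $\lambda>0$ let $B=\{u-w>\lambda\}$ and $A=\bigcup_iB\langle x_i\rangle$. Then $B\subset A^\circ$, $A\subset\{u+w>\lambda\}$ and $|A|\leq nq\,|\supp u|$. Proposition \ref{iso} gives $|B|\leq(1-\frac1q)|\{u+w>\lambda\}|$. Integrating in $\lambda$, we get
$$
\|u\|_p-\|w\|_p\leq\|(u-w)_+\|_p\leq(1-\tfrac1q)^{\frac1p}\bigl(\|u\|_p+\|w\|_p\bigr),
$$
and the result follows.
\end{proof}

\section{Proof of Theorem \ref{T}}
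The condition $\kappa\geq p$ is necessary by (\ref{exp}). From now on $p\geq2$ is an integer and $\kappa\geq p$. We construct a group such that
\begin{equation}\label{goal}
F(r)\leq r^{\kappa+o(1)}\qquad\text{and}\qquad F_p(r)\geq r^{p\kappa-o(1)} .
\end{equation}
By (\ref{cheeger}), this implies $\kappa_1=\kappa$ and $\kappa_p=p\kappa$, and the upper limits defining these exponents are true limits.

\subsection{Construction of the group}
An \emph{arc} of $\Z/\ell\Z$ is a non-empty set of consecutive residues. Cubes are understood as subsets of $\Z^p$, and $\epsilon_1,\dots,\epsilon_p$ is the standard basis.
\begin{lem}\label{chi} For every large prime $\ell$ there is a homomorphism $\chi:\Z^p\to\Z/\ell\Z$ with the following properties, where $C$ only depends on $p$.
\begin{itemize}
\item[1.] $\chi(z)\notin\{0,1,-1\}$ if $0<|z|_\infty\leq\ell^{1/p}/10$.
\item[2.] If $b\leq\ell^{1/p}$ is a power of $2$, at most $C\ell^2b^{-p}\log^2\ell$ arcs are disjoint from $\chi([0,b)^p)$.
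\item[3.] Every function $\varphi$ on $\Z/\ell\Z$, with mean $\overline\varphi$, satisfies
$$
\|\varphi-\overline\varphi\|_\infty\leq C\log\ell\,\max_i\|\varphi(\cdot+\chi(\epsilon_i))-\varphi\|_p .
$$
\end{itemize}
\end{lem}
\begin{proof} Choose $\chi$ uniformly at random. Item 1 concerns at most $(3/10)^p\ell$ vectors, so it fails with probability at most $27/100$.

Let $y$ be uniform in $\Z/\ell\Z$ and independent of $\chi$. The variables $\chi(z)-y$, $z\in[0,b)^p$, are uniform and pairwise independent. By Chebyshev's inequality, the arc of length $k$ starting at $y$ misses $\chi([0,b)^p)$ with probability at most $\ell/(kb^p)$. So the number $N_b$ of arcs in item 2 satisfies $\E N_b\leq C\ell^2b^{-p}\log\ell$. Markov's inequality applied to $\sum_bb^pN_b$ shows that item 2 holds with probability at least $\frac12$. We fix $\chi$ satisfying items 1 and 2.

Let $B_k=\chi([-2^k,2^k]^p)$. By item 1, $|B_k|\geq2^{kp}$ as long as $2^k\leq\ell^{1/p}/20$. By the Cauchy-Davenport theorem, a bounded number of further doublings gives $B_{k_0}=\Z/\ell\Z$. Thus $|B_k|\geq c2^{kp}$ for $k\leq k_0$, and $k_0\leq C\log\ell$. Let $M_k$ be the operator of averaging over translates of $B_k$, and let $\gamma$ be the maximum in item 3. Then $\|(I-M_k)\varphi\|_p\leq C2^k\gamma$ and $\|M_k\|_{p\to\infty}\leq C2^{-k}$. Hence every term of
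$$
\varphi-\overline\varphi=\sum_{k=0}^{k_0}M_0\cdots M_{k-1}(I-M_k)\varphi
$$
is bounded by $C\gamma$, which proves item 3.
\end{proof}

For each large integer $k$ choose a prime $\ell_k\in[2^k,2^{k+1}]$ and a homomorphism $\chi_k$ as in Lemma \ref{chi}. Put
$$
n_k=2\ell_k,\qquad m_k=\lceil\ell_k^{\kappa-1}\rceil,\qquad K_k=K_{n_k,m_k}.
$$
Let $z\in\Z^p$ act on $K_k$ by $x_i\mapsto x_{i+2\chi_k(z)}$. In $\prod_kK_k$ consider the elements
$$
\alpha_z=(x_{2\chi_k(z)})_k,\qquad\beta_z=(x_{2\chi_k(z)+1})_k .
$$
We define $G$ as the subgroup of $(\prod_kK_k)\rtimes\Z^p$ generated by the finite set $S$ made of the $\pm\epsilon_i$ and of the non-trivial powers of $\alpha_0$ and $\beta_0$. The neighbours of $(g,z)$ in the Cayley graph are $(g,z\pm\epsilon_i)$, $(g\alpha_z^a,z)$ and $(g\beta_z^a,z)$.

\subsection{The lower bound for $F_p$}
Fix $k$ large and omit it from the notation. Let $f$ be a function on $G$ with $\log|\supp f|\leq\ell^\kappa$. There is a natural homomorphism $G\to K\rtimes\Z/\ell\Z$. Let $\widetilde f(g,y)$ be the $L_p$ norm of $f$ on the fibre above $(g,y)$. For $g\in K$ put
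$$
u(g)=\frac1\ell\sum_y\widetilde f(g,y),\qquad w(g)^p=\sum_y\sum_{s\in S}\bigl|\widetilde f((g,y)s)-\widetilde f(g,y)\bigr|^p .
$$
Then $\|\widetilde f\|_p=\|f\|_p$, $|\supp u|\leq|\supp f|$, and $\|w\|_p\leq\|\nabla f\|_p$ by Minkowski's inequality. Item 3 of Lemma \ref{chi} gives
\begin{equation}\label{osc}
|\widetilde f(g,y)-u(g)|\leq C\log\ell\;w(g)\qquad\text{for all }g,y .
\end{equation}
Every index $i$ equals $2y$ or $2y+1$ for some $y$, and then $(g,y)$ and $(gx_i^a,y)$ are equal or adjacent. Hence
$$
|u(g)-u(gx_i^a)|\leq C\log\ell\,\bigl(w(g)+w(gx_i^a)\bigr).
$$
Since $nm/4\geq\ell^\kappa/2$ and $\log q>8$, Corollary \ref{haj} applies and yields $\|u\|_p\leq C\log\ell\,\|w\|_p$. Using (\ref{osc}) again, we get
$$
\|f\|_p\leq C\ell^{\frac1p}\log\ell\;\|\nabla f\|_p .
$$
Thus $F_p(2C\ell_k^{1/p}\log\ell_k)\geq\ell_k^\kappa$ for all large $k$. As $F_p$ is non-decreasing and $\ell_{k+1}\leq4\ell_k$, the second inequality in (\ref{goal}) follows.

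\subsection{The upper bound for $F$}
For a finite set $\Omega\subset\Z^p$, let $N_\Omega$ be the group generated by the $\alpha_z$ and $\beta_z$ with $z\in\Omega$. If it is finite, then $A=N_\Omega\times\Omega\subset G$ satisfies
$$
|\partial A|/|A|=|\partial\Omega|/|\Omega| .
$$
We take for $\Omega$ a cube with periodic holes.

Let $r$ be a large integer and $\delta>0$ a small constant. Call $k$ \emph{small} if $\ell_k\leq r/\delta$, \emph{large} if $\ell_k\geq(10r)^p$, and \emph{intermediate} otherwise. There are at most $C\log r$ intermediate indices. For each of them, let $b_k$ be the largest power of $2$ with $b_k^{p-1}\leq\delta\ell_k/r$. Summing a geometric series, we can fix $\delta$, depending only on $p$, so that
$$
\sum_{k\text{ intermediate}}\frac{b_k^p}{\ell_k}\leq\Bigl(\frac\delta r\Bigr)^{\frac p{p-1}}\sum_{\ell_k<(10r)^p}\ell_k^{\frac1{p-1}}\leq C\delta^{\frac p{p-1}}\leq\frac12 .
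$$
In particular $b_k\leq\ell_k^{1/p}$. Choose $y_k$ uniformly in $\Z/\ell_k\Z$ and put
$$
H_k=\chi_k^{-1}\bigl(y_k+\chi_k([0,b_k)^p)\bigr),\qquad\Omega=[0,r)^p\setminus\bigcup_{k\text{ intermediate}}H_k .
$$
A given point lies in $H_k$ with probability at most $b_k^p/\ell_k$. A given edge has exactly one endpoint in $H_k$ with probability at most $2b_k^{p-1}/\ell_k\leq2\delta/r$. Hence $\E|\Omega|\geq r^p/2$ and $\E|\partial\Omega|\leq Cr^{p-1}\log r$. We can therefore fix the $y_k$ so that $\Omega\neq\emptyset$ and
\begin{equation}\label{ratio}
|\partial\Omega|\leq\frac{C\log r}r|\Omega| .
\end{equation}

It remains to estimate the projections of $N_\Omega$ to the three kinds of factors.
\begin{itemize}
\item[1.] For the small indices, $\sum_k\log|K_k|\leq C\sum_k\ell_k^\kappa\leq Cr^\kappa$.
\item[2.] Let $k$ be intermediate. The projection of $N_\Omega$ to $K_k$ lies in $1+\mathcal A_k$, where $\mathcal A_k$ is spanned by the non-zero monomials in the $\xi_{2y}$ and $\xi_{2y+1}$ with $y\in\chi_k(\Omega)$. The values of $y$ occurring in such a monomial form an arc disjoint from $y_k+\chi_k([0,b_k)^p)$. Each arc comes from at most four monomials. By item 2 of Lemma \ref{chi},
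$$
\dim\mathcal A_k\leq C\ell_k^2b_k^{-p}\log^2r\leq C\ell_k^{\frac{p-2}{p-1}}r^{\frac p{p-1}}\log^2r\leq Cr^p\log^2r .
$$
\item[3.] Consider all the large indices together. For distinct $z,z'\in\Omega$, item 1 of Lemma \ref{chi} gives $\chi_k(z)-\chi_k(z')\notin\{0,\pm1\}$. By (\ref{prod}), in these coordinates, the only non-zero products of two or more of the elements $\alpha_z-1$, $\beta_z-1$, $z\in\Omega$, are the $(\alpha_z-1)(\beta_z-1)$. So the projection of $N_\Omega$ to the product of all the large factors has at most $q^{3|\Omega|}$ elements.
\end{itemize}
Thus $N_\Omega$ is finite and $\log|A|\leq C(r^\kappa+r^p\log^3r)$. By (\ref{ratio}), $G$ is amenable and
$$
F(cr/\log r)\leq C(r^\kappa+r^p\log^3r).
$$
Since $\kappa\geq p$, this is the first inequality in (\ref{goal}), and Theorem \ref{T} is proved.\qed

\end{document}
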